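# Homotopy coherent adjunctions via lax slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Riehl and Verity that an adjunction in a quasi-categorically enriched category extends to a homotopy coherent adjunction, and that the spaces of extensions are contractible Kan complexes. The proof uses two properties of the free adjunction: it is isomorphic to its own lax slice, and each of its generating simplices ends at a terminal object. In the lax slice of the target, every generator can therefore be defined by filling a sphere whose last vertex is terminal.

## 1. Introduction

Schanuel and Street [SS] described the free 2-category $\mathrm{Adj}$ containing an adjunction. Taking nerves of hom-categories makes it a simplicial category. A *homotopy coherent adjunction* in a category $\mathcal K$ enriched in quasi-categories is a simplicial functor $\mathrm{Adj}\to\mathcal K$. Riehl and Verity [RV16] proved that every adjunction in the homotopy 2-category of $\mathcal K$ arises from such a functor, uniquely up to a contractible space of choices.

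Their proof encodes the simplices of $\mathrm{Adj}$ in a graphical calculus. It matches each "fillable" generator with one of its faces, and orders the matched pairs so that they can be attached along horns. Harpaz, Nuiten and Prasma [HNP] use Quillen cohomology to reduce the problem to the homotopy $(3,2)$-category. Abellán [Ab] gives a model-independent proof, which also describes non-invertible transformations between adjunctions. It uses straightening and free bifibrations of $(\infty,2)$-categories.

The proof given here needs no graphical calculus, no matching of generators, and no homotopy theory of $(\infty,2)$-categories. Its inputs are a count of the ways to cut a chain of finite ordinals in two, and basic facts about quasi-categories.

### 1.1. Adjunction data

In §3.3 we define an exhaustive filtration $\mathcal D_1\subset\mathcal D_2\subset\cdots$ of $\mathrm{Adj}$. For $k\le4$, a simplicial functor $\mathcal D_k\to\mathcal K$ amounts to the first $k$ items of this list:

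1. an arrow $f\colon B\to A$;
2. an arrow $u\colon A\to B$ and an edge $\epsilon\colon fu\to\mathrm{id}_A$;
3. an edge $\eta\colon\mathrm{id}_B\to uf$ and a 2-simplex $\beta$ witnessing $\epsilon f\cdot f\eta=\mathrm{id}_f$;
4. a 2-simplex $\alpha$ witnessing $u\epsilon\cdot\eta u=\mathrm{id}_u$, and two 3-simplices, with a common face $\mu$, that relate $f\alpha$ to $\beta u$.

We call such a functor an *adjunction datum* if, in the homotopy 2-category, $f$ is a left adjoint (when $k=1$) or $\epsilon$ is the counit of an adjunction (when $k\geq2$).

**Theorem** (Riehl–Verity). *Let $\mathcal K$ be enriched in quasi-categories and let $k\ge1$. Every adjunction datum $\mathcal D_k\to\mathcal K$ extends to a simplicial functor $\mathrm{Adj}\to\mathcal K$. Restriction from the space of homotopy coherent adjunctions to the space of these data is a trivial fibration of Kan complexes.*

The cases $k\le3$ give the existence and uniqueness theorems [RV16, 4.3.9, 4.3.11, 4.4.11, 4.4.18], with strict functors and no further hypothesis on $\mathcal K$. The intermediate results of [RV16] on arbitrary "parental subcomputads" are phrased in terms of the matching. We bypass them and do not reprove them. The applications to monads in [RV16, §§5–7] are not discussed.

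### 1.2. The lax slice

An object of the lax slice over $A$ is an arrow $x\colon X\to A$. A morphism from $x$ to $y\colon Y\to A$ is an arrow $g\colon X\to Y$ together with a 2-cell $yg\Rightarrow x$. If $f\dashv u$, then each of the four hom-spaces between the objects $\mathrm{id}_A$ and $f$ has a terminal object. These terminal objects lie over
$$\mathrm{id}_A,\qquad f,\qquad u,\qquad uf.$$
The same four arrows are the only possible last vertices of a generating simplex of $\mathrm{Adj}$. So in the lax slice, once the boundary of a generator has an image, terminality provides an image for the generator. Composition in the lax slice is defined only up to homotopy, so we work with its nerve, where composites are provided by inner horn fillers.

The idea of obtaining coherence from a terminal object comes from Lurie's treatment of endomorphism objects and of the monad of an adjunction [HA, §§4.7.1, 4.7.3]. Our model of the lax slice is his relative nerve [HTT, §3.2.5], applied in each simplicial degree. From [RV16] we take the statement that $\mathrm{Adj}$ is a simplicial computad, the use of the counit as a terminal object, Lemma 2.1.2, and the deduction of uniqueness from a lifting theorem. No result of that paper is assumed. What is new is the passage to the lax slice, which removes the need for the matching, and the counting proof of Proposition 3.2.1.

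### 1.3. Outline

Section 2 collects the background. Section 3 describes $\mathrm{Adj}$ and its generators. Section 4 constructs the lax slice. Section 5 proves existence and then uniqueness.

## 2. Quasi-categorically enriched categories

### 2.1. Quasi-categories

**2.1.1. Recall (standard facts).** Besides elementary properties of isofibrations and homotopy categories, we use the following. Here $Q$ and $R$ are quasi-categories.

(a) The pushout-product of an inner anodyne map with a monomorphism is inner anodyne [HTT, 2.3.2.4]. For $X\subset Y$, the map $Q^Y\to Q^X$ is an isofibration of quasi-categories [Ci, §3.6].

(b) An edge of $Q^X$ is invertible if its components are. The simplices of $Q$ whose edges are all invertible form a Kan complex [Ci, §3.5].

(c) A vertex $t$ is *terminal* if $Q_{/t}\to Q$ is a trivial fibration. For any vertex $t$ and inner fibration $p\colon Q\to R$, the map $Q_{/t}\to Q\times_RR_{/pt}$ is a right fibration [HTT, 2.1.2.1], and hence an isofibration. An isofibration that is an equivalence is a trivial fibration.

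(d) For $F\colon R\to Q$ and a vertex $q\in Q$, let $F\downarrow q=R\times_QQ^{\Delta^1}\times_Q\{q\}$ be the quasi-category of pairs $(y,Fy\to q)$. If $F\dashv U$ in the homotopy 2-category of quasi-categories, with counit $\epsilon$, then $(Uq,\epsilon_q)$ is terminal in $F\downarrow q$ [RV15, 4.4.8]. This restates the usual equivalence $\mathrm{Map}(y,Uq)\simeq\mathrm{Map}(Fy,q)$.

**2.1.2. Lemma.** *Let $p\colon Q\to R$ be an inner fibration of quasi-categories, and suppose that $t\in Q$ and $pt\in R$ are both terminal. For $n\geq1$, a lifting problem of $\partial\Delta^n\subset\Delta^n$ against $p$ has a solution whenever it sends the last vertex to $t$.*

*Proof.* The source and target of the isofibration $Q_{/t}\to Q\times_RR_{/pt}$ both project to $Q$ by trivial fibrations. So it is an equivalence, and hence a trivial fibration. Its lifting property against $\partial\Delta^{n-1}\subset\Delta^{n-1}$ is the claim. ∎

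### 2.2. Simplicial categories

**2.2.1. Notation.** An *$n$-arrow* $a\to b$ of a simplicial category $\mathcal K$ is an $n$-simplex of $\mathcal K(a,b)$. The $n$-arrows form a category, whose composition we write by juxtaposition. A simplicial operator $\sigma$ acts by $w\mapsto\sigma^*w$. We use the same symbol for a 0-arrow and its degeneracies.

If the hom-spaces of $\mathcal K$ are quasi-categories, their homotopy categories form the *homotopy 2-category* of $\mathcal K$. Adjunctions in $\mathcal K$ are understood there, and a dot denotes vertical composition. A *local isofibration* is a simplicial functor between such categories that is an isofibration on each hom-space.

**2.2.2. Recall (counits).** In a 2-category, if $\epsilon\colon fu\Rightarrow\mathrm{id}$ is a counit and $\phi\colon f'\Rightarrow f$ and $\psi\colon u'\Rightarrow u$ are invertible, then $\epsilon\cdot(\phi\psi)$ is a counit. Every counit with left adjoint $f$ has the form $\epsilon\cdot f\psi$ with $\psi$ invertible.

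## 3. The generic adjunction

We work with the ordinal description of $\mathrm{Adj}$ from [SS]. The graphical model of [RV16] is another presentation of the same simplicial category.

### 3.1. A 2-category of ordinals

**3.1.1. Definition.** The 2-category $\mathrm{Adj}$ has objects $+$ and $-$. The category $\mathrm{Adj}(a,b)$ consists of finite ordinals $\mathbf 0,\mathbf 1,\mathbf 2,\dots$ and order-preserving maps, subject to two restrictions:

- if $b=-$, the ordinals are non-empty and the maps preserve the least element;
- if $a=-$, the ordinals are non-empty and the maps preserve the greatest element.

The composite $VZ$ of $Z\colon a\to e$ and $V\colon e\to b$ is the ordinal sum, with $V$ placed first. When $e=-$, the greatest element of $V$ is moreover identified with the least element of $Z$. Maps compose horizontally in the same way. Setting $\delta_+=0$ and $\delta_-=1$, we have
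$$|VZ|=|V|+|Z|-\delta_e.$$
The identities are $\mathrm{id}_+=\mathbf 0$ and $\mathrm{id}_-=\mathbf 1$. An $n$-arrow of $\mathrm{Adj}$ is a chain $X_0\to\cdots\to X_n$ in a hom-category.

**3.1.2. Observation (terminal objects).** The ordinal $\mathbf 1$ is terminal in each hom-category. We call it $f$ in $\mathrm{Adj}(+,-)$ and $u$ in $\mathrm{Adj}(-,+)$. The other two terminal objects are then $\mathrm{id}_-$ and $uf$. The maps $\mathbf 0\to\mathbf 1$ and $\mathbf 2\to\mathbf 1$ give $\eta\colon\mathrm{id}_+\to uf$ and $\epsilon\colon fu\to\mathrm{id}_-$. The triangle identities hold because $f$ and $u$ are terminal.

### 3.2. Adj as a simplicial computad

An $n$-arrow is *atomic* if it is neither an identity nor a composite of two non-identities. Define the *length* of $w=(X_0\to\cdots\to X_n)\colon a\to b$ by
$$\ell(w)=|X_0|+|X_n|-\delta_a-\delta_b.$$
Length is additive under composition, vanishes on identities, and is unchanged by degeneracy operators.

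**3.2.1. Proposition.**

(i) *An arrow of $\mathrm{Adj}$ is atomic if and only if it has length $1$. In particular, degeneracies of atomic arrows are atomic.*

(ii) *Every arrow $w$ is uniquely a composite of atomic arrows, and there are $\ell(w)$ of them.*

(iii) *The last vertex of an atomic arrow is the terminal object $\mathbf 1$.*

*Proof.* A *cut* of $w$ is a pair $(v,z)$ with $w=vz$. We count the cuts.

A cut through the object $-$ is a choice of one element in each $X_i$, compatible with the maps. It is determined by an arbitrary element of $X_0$, so there are $|X_0|$ of these.

A cut through $+$ is a compatible splitting of each $X_i$ into an initial and a final segment. It is obtained by taking preimages of a splitting of $X_n$. The only constraints on that splitting are that its initial part be non-empty if $b=-$, and its final part be non-empty if $a=-$. So there are $|X_n|+1-\delta_a-\delta_b$ of these.

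Thus $w$ has exactly $\ell(w)+1$ cuts. A non-identity has the two distinct cuts $(\mathrm{id},w)$ and $(w,\mathrm{id})$, so it has positive length. It is atomic exactly when it has no other cut. This proves (i).

By induction on length, $w=w_1\cdots w_m$ with each $w_i$ atomic, and $m=\ell(w)$ by additivity. This factorisation exhibits $m+1$ cuts, whose left parts have lengths $0,\dots,m$. These must be all the cuts. Hence $(w_1,\,w_2\cdots w_m)$ is the only cut with atomic left part, and uniqueness in (ii) follows by induction.

If $X_n$ is empty, then $w=\mathrm{id}_+$. If $|X_n|\geq2$, then splitting $X_n$ into two non-empty parts cuts $w$ into two non-identities. This proves (iii). ∎

### 3.3. Adjunction data in Adj

We now specify the parts of $\mathrm{Adj}$ on which a functor may be prescribed in advance. Write $x_+=f$ and $x_-=\mathrm{id}_-$, so that $x_a$ is the terminal object of $\mathrm{Adj}(a,-)$.

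**3.3.1. Definition (level).** A *leaf* of a chain $w=(X_0\to\cdots\to X_n)$ is an element of $X_0$, or an element of a later $X_i$ outside the image of $X_{i-1}$. Let $r(w)$ be the number of leaves. The *level* of $w\colon a\to b$ is
$$\lambda(w)=2\,r(x_bw)-\delta_a-1.$$
This is a variant of the width used in [RV16]. Let $\mathcal D_k$ be the subcategory generated, in each dimension, by the arrows of level at most $k$.

The number $r(w)$ is also the least size of a *generating set*: a set of elements which, together with their iterated images, exhaust the chain. Pushing generators forward shows that

> $(\ast)$ $\ r$ does not increase when we apply a simplicial operator, or pass to the target of a termwise surjective map of chains.

Call a set $S$ of arrows of $\mathrm{Adj}$ *closed* if it contains the identities, is stable under simplicial operators, and contains $v$ and $z$ whenever it contains $vz$.

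**3.3.2. Lemma.** *For $k\geq1$, the arrows of level at most $k$ form a closed set.*

*Proof.* Identities have level at most $1$, and $(\ast)$ gives stability under simplicial operators. Let $w=vz$ with $z\colon a\to e$ and $v\colon e\to b$. The unique map of chains $x_bv\to x_e$ is termwise surjective, so $x_bw\to x_ez$ is too. Hence $\lambda(z)\le\lambda(w)$. Also $r(x_bw)=r(x_bv)+r(z)-\delta_e$, so
$$\lambda(w)-\lambda(v)=2r(z)-\delta_a-\delta_e\geq0,$$
since $r(z)\ge1$ if $a$ or $e$ is $-$. ∎

**3.3.3. Observation (generators).** It follows that $\mathcal D_k$ is a simplicial subcategory, free in each dimension on the atomic arrows of level at most $k$. By the Eilenberg–Zilber lemma and 3.2.1(i), each of these is uniquely a degeneracy of a non-degenerate one. So a simplicial functor out of $\mathcal D_k$ is a choice of images for the objects and the non-degenerate atomic arrows, subject only to compatibility with faces.

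An atomic arrow has $|X_n|=1$, and therefore $|X_0|=\delta_a+\delta_b$. If it has $s$ leaves outside $X_0$, its level is thus $2s+1+\delta_a$. Listing the chains with $s\le1$ and no identity maps gives the following table.

| Level | Non-degenerate atomic arrows |
|---|---|
| 1 | $f$ |
| 2 | $u$; $\ \epsilon=(\mathbf 2\to\mathbf 1)$ |
| 3 | $\eta=(\mathbf 0\to\mathbf 1)$; $\ \beta=(\mathbf 1\to\mathbf 2\to\mathbf 1)$ in $\mathrm{Adj}(+,-)$ |
| 4 | $\alpha=(\mathbf 1\to\mathbf 2\to\mathbf 1)$ in $\mathrm{Adj}(-,+)$; $\ \mu=(\mathbf 2\to\mathbf 3\to\mathbf 1)$ and the two chains $\mathbf 2\to\mathbf 3\to\mathbf 2\to\mathbf 1$ in $\mathrm{Adj}(-,-)$ |

This is the list of §1.1.

## 4. Lax slices

In this section each simplicial category $\mathcal K$ has object set $\{+,-\}$ and a distinguished 0-arrow $f\colon+\to-$. Simplicial functors preserve these. As before, $x_+=f$ and $x_-=\mathrm{id}_-$.

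### 4.1. Nerves

**4.1.1. Notation.** The *nerve* $N\mathcal K$ is the bisimplicial set whose $(p,n)$-simplices are the strings of $n$-arrows
$$a_0\xleftarrow{\,g_1\,}a_1\xleftarrow{\,g_2\,}\cdots\xleftarrow{\,g_p\,}a_p.$$
Maps of nerves are the same as simplicial functors. For a closed set $S$, the strings whose composite lies in $S$ form a bisimplicial subset $NS\subset N\mathrm{Adj}$.

Write $(X\boxtimes Y)_{p,n}=X_p\times Y_n$. For $m\geq1$, let $V^m\subset\Delta^m$ be the union of the two faces opposite the vertices $0$ and $m$. In particular $V^1=\partial\Delta^1$. Let $i_{m,n}$ denote the inclusion
$$(V^m\boxtimes\Delta^n)\cup(\Delta^m\boxtimes\partial\Delta^n)\subset\Delta^m\boxtimes\Delta^n.$$

**4.1.2. Lemma (adjoining one arrow).** *Let $S$ be closed. Let $w\notin S$ be an arrow of least possible dimension $n$ and, subject to this, of least possible length $m$. Let $S'$ consist of $S$, $w$ and the degeneracies of $w$. Then $S'$ is closed, and the atomic factorisation of $w$ exhibits $NS\subset NS'$ as a pushout of $i_{m,n}$.*

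*Proof.* By minimality, $w$ is non-degenerate and its proper faces and proper factors lie in $S$. By 3.2.1, the factors of a degeneracy of $w$ are degeneracies of factors of $w$. So $S'$ is closed.

The factorisation $w=w_1\cdots w_m$ defines a map $\Delta^m\boxtimes\Delta^n\to NS'$. It sends a pair $\theta\colon[p]\to[m]$, $\sigma\colon[q]\to[n]$ to a string with composite $\sigma^*(w_{\theta(0)+1}\cdots w_{\theta(p)})$. So it carries the domain of $i_{m,n}$ into $NS$.

The remaining pairs are those with $\theta(0)=0$, $\theta(p)=m$ and $\sigma$ surjective. It suffices to show that they map bijectively to $NS'\setminus NS$. The elements of $S'\setminus S$ are the arrows $\sigma^*w$ with $\sigma$ surjective, and $\sigma$ is unique by the Eilenberg–Zilber lemma. By 3.2.1, a string with composite $\sigma^*w$ arises in exactly one way by grouping $\sigma^*w_1,\dots,\sigma^*w_m$ into consecutive, possibly empty, blocks. These groupings are the endpoint-preserving maps $\theta$. ∎

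### 4.2. The nerve of the lax slice

Given a map $c\colon X\times\Delta^n\to\mathcal K(b,-)$ and an $n$-arrow $g\colon a\to b$, write $c\circ g\colon X\times\Delta^n\to\mathcal K(a,-)$ for the map $(\xi,\sigma)\mapsto c(\xi,\sigma)\,\sigma^*g$.

**4.2.1. Definition.** A $(p,n)$-simplex of the bisimplicial set $E\mathcal K$ is a string $(g_1,\dots,g_p)$ as in 4.1.1, together with maps
$$c_j\colon\Delta^j\times\Delta^n\to\mathcal K(a_j,-)\qquad(0\le j\le p)$$
satisfying two conditions:

- $c_j$ is constant at $x_{a_j}$ on $\{j\}\times\Delta^n$;
- for $j\geq1$, $c_j$ restricts to $c_{j-1}\circ g_j$ on $\Delta^{\{0,\dots,j-1\}}\times\Delta^n$.

Thus $c_p$ records a chain
$$x_{a_0}g_1\cdots g_p\to x_{a_1}g_2\cdots g_p\to\cdots\to x_{a_p}$$
together with chosen composites.

Operators in the variable $n$ act by restriction. An operator $\theta\colon[q]\to[p]$ acts on the string as in $N\mathcal K$, and the new $j$-th map is the restriction of $c_{\theta(j)}$ along $\theta\colon[j]\to[\theta(j)]$. The construction is functorial in $\mathcal K$ and preserves inclusions. Forgetting the $c_j$ gives a natural map $\pi\colon E\mathcal K\to N\mathcal K$.

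**4.2.2. Observation.** Let $E_p\mathcal K$ be the simplicial set obtained by fixing $p$. Then $E_0\mathcal K=\{+,-\}$, and
$$E_1\mathcal K=\coprod_{a,b}\ (x_b)_*\downarrow x_a,$$
where $(x_b)_*\colon\mathcal K(a,b)\to\mathcal K(a,-)$ is postcomposition with $x_b$.

**4.2.3. Lemma.** *Let $P\colon\mathcal K\to\mathcal L$ be a local isofibration.*

(i) *The map $E_1P$ is an inner fibration of quasi-categories.*

(ii) *The map $EP$ has the right lifting property against $i_{m,n}$ for all $m\geq2$ and $n\geq0$.*

*Proof.* (i) Given a lifting problem for an inner horn $\Lambda\subset\Delta^n$, first lift the arrow $g_1$. Then lift $c_1$ along the inner anodyne inclusion $(\partial\Delta^1\times\Delta^n)\cup(\Delta^1\times\Lambda)\subset\Delta^1\times\Delta^n$. The same two steps fill inner horns in $E_1\mathcal K$ and $E_1\mathcal L$.

(ii) A map $V^m\boxtimes\Delta^n\to E\mathcal K$ is a compatible pair of $(m-1,n)$-simplices. It specifies $g_1,\dots,g_m$ and $c_0,\dots,c_{m-1}$. It also specifies $c_m$ on $V^m\times\Delta^n$: directly on the face opposite $0$, and as $c_{m-1}\circ g_m$ on the face opposite $m$. These two maps agree on the overlap, by the second condition of 4.2.1 for the face opposite $0$. An extension to $\Delta^m\boxtimes\Delta^n$ is exactly an extension of $c_m$ to $\Delta^m\times\Delta^n$.

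This description is natural in $[n]$ and in $\mathcal K$. So our problem is a lifting problem of
$$(V^m\times\Delta^n)\cup(\Delta^m\times\partial\Delta^n)\subset\Delta^m\times\Delta^n$$
against the inner fibration $\mathcal K(a_m,-)\to\mathcal L(a_m,-)$. By 2.1.1(a), it is enough that $V^m\subset\Delta^m$ be inner anodyne. To see this, adjoin the faces containing $\{0,1,m\}$ in order of dimension. Each is attached along its inner horn at the vertex $1$. ∎

### 4.3. Adj is its own lax slice

**4.3.1. Lemma.** *The map $\pi\colon E\mathrm{Adj}\to N\mathrm{Adj}$ is an isomorphism.*

*Proof.* The map $c_0$ is forced. Given $c_{j-1}$, the map $c_j$ is a functor $[j]\times[n]\to\mathrm{Adj}(a_j,-)$ that is prescribed on $[j-1]\times[n]$ and constant at the terminal object on $\{j\}\times[n]$. There is exactly one such functor. ∎

We identify $E\mathrm{Adj}$ with $N\mathrm{Adj}$ from now on. For $k\geq2$, let $S_k$ consist of the arrows of level at most $k$, together with $uf$ and its degeneracies. (The addition of $uf$ matters only when $k=2$.) The set $S_k$ is closed and generates $\mathcal D_k$.

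**4.3.2. Lemma.** *For $k\geq2$ we have $NS_k\subset E\mathcal D_k$.*

*Proof.* We must show that the maps $c_j$ of a string in $NS_k$ land in $\mathcal D_k$. Suppose first that the composite of the string has level at most $k$. The maps $c_j(0,t)\to c_j(i,t)$ are surjections of ordinals, being composites of whiskered surjections onto $\mathbf 1$. So the value of $c_j$ on a simplex $(\theta,\sigma)$ is a termwise surjective image of $\sigma^*(x_{a_0}g_1\cdots g_j)$. By $(\ast)$ and 3.3.2, its level is at most $\lambda(g_1\cdots g_j)\leq k$.

The remaining strings are obtained from $(u,f)$ by bisimplicial operators. For that string, $c_1=\epsilon$ and $c_2$ is a degeneracy of $\epsilon f$. Both lie in $\mathcal D_2$. ∎

## 5. Homotopy coherent adjunctions

We prove existence relative to a local isofibration. Uniqueness follows by applying this to families of adjunctions.

### 5.1. Existence

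**5.1.1. Theorem (lifting).** *Let $P\colon\mathcal K\to\mathcal L$ be a local isofibration of quasi-categorically enriched categories, and let $k\ge1$. Let $T\colon\mathcal D_k\to\mathcal K$ be an adjunction datum, and let $G\colon\mathrm{Adj}\to\mathcal L$ be a simplicial functor extending $PT$. Then there is a simplicial functor $H\colon\mathrm{Adj}\to\mathcal K$ that extends $T$ and satisfies $PH=G$.*

*Proof.* Replace $\mathcal K$ by the category with objects $\pm$ and hom-spaces $\mathcal K(Ta,Tb)$, and likewise $\mathcal L$. We are then in the setting of Section 4. We omit $T$ when naming the images of arrows in $\mathcal K$.

*Reduction to $k\geq2$.* Suppose $k=1$, and choose a counit $\epsilon'\colon fu'\to\mathrm{id}$ in $\mathcal K$. Both $P\epsilon'$ and $G\epsilon$ are counits for $Pf$. By 2.2.2 there are an invertible edge $\psi\colon Gu\to Pu'$ and a 2-simplex witnessing $G\epsilon=P\epsilon'\cdot(Pf)\psi$. Lift $\psi$ to an invertible edge $\tilde\psi\colon u\to u'$. Then lift the 2-simplex to a filler of the inner horn formed by $f\tilde\psi$ and $\epsilon'$. The third edge of this filler is a counit $\epsilon\colon fu\to\mathrm{id}$ lying over $G\epsilon$. This extends $T$ to an adjunction datum on $\mathcal D_2$ over $G$.

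*Passage to the lax slice.* Now let $k\geq2$. Lemmas 4.3.1 and 4.3.2 give a commutative square
$$\begin{array}{ccc}
NS_k&\xrightarrow{\ ET\ }&E\mathcal K\\
\big\downarrow&&\big\downarrow{\scriptstyle EP}\\
N\mathrm{Adj}&\xrightarrow{\ EG\ }&E\mathcal L.
\end{array}$$
It suffices to find a diagonal filler $\Phi$. Indeed, $\pi\Phi$ is then the nerve of a simplicial functor $H$ with $PH=G$. This functor agrees with $T$ on $S_k$, and hence on $\mathcal D_k$.

*Construction of the filler.* By Zorn's lemma there is a maximal partial filler $NS\to E\mathcal K$, with $S\supset S_k$ closed. Suppose that $S$ omits some arrow, and choose $w\colon a\to b$, of dimension $n$ and length $m\ge1$, as in Lemma 4.1.2. To contradict maximality, we need only solve the resulting lifting problem of $i_{m,n}$ against $EP$.

If $m\geq2$, Lemma 4.2.3(ii) solves it.

If $m=1$, it is a lifting problem of $\partial\Delta^n\subset\Delta^n$ against the summand
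$$\big((x_b)_*\downarrow x_a\big)_{\mathcal K}\longrightarrow\big((x_b)_*\downarrow x_a\big)_{\mathcal L}$$
of the inner fibration $E_1P$. Since $w$ is atomic, its last vertex is one of $\mathrm{id}_-,f,u,uf$, by 3.2.1(iii). These all lie in $S_k$. So $n\geq1$, and the last vertex of the sphere is given by $ET$. That vertex is
$$(x_a,\ \mathrm{id}_{x_a})\quad\text{if }b=-,\qquad\qquad(ux_a,\ \epsilon x_a)\quad\text{if }b=+.$$
It is terminal by 2.1.1(d). In the first case we use the identity adjunction on $\mathcal K(a,-)$. In the second we use the adjunction $f_*\dashv u_*$ between $\mathcal K(a,+)$ and $\mathcal K(a,-)$ given by postcomposition. Its image under $E_1P$ is terminal for the same reason, because $P\epsilon$ is a counit. Lemma 2.1.2 now provides the lift. ∎

**5.1.2. Corollary (homotopy coherence of adjunctions).** *Every adjunction datum $\mathcal D_k\to\mathcal K$ extends to a homotopy coherent adjunction.*

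*In particular, let $f\dashv u$ be an adjunction in $\mathcal K$, and let $\epsilon$ be an edge representing its counit. Then some $H\colon\mathrm{Adj}\to\mathcal K$ takes the values $f,u,\epsilon$, and $H\eta$ represents the unit. One may also prescribe any representative $\eta$ of the unit, together with any 2-simplex $\beta$ witnessing $\epsilon f\cdot f\eta=\mathrm{id}_f$.*

*Proof.* Take $\mathcal L$ to be terminal. The particular cases are $k=2$ and $k=3$. For $k=2$, note that in a 2-category the counit of an adjunction determines its unit. ∎

**5.1.3. Remark (duality).** Reversing the order of every ordinal gives an isomorphism $\mathrm{Adj}\cong\mathrm{Adj}^{\mathrm{op}}$. It fixes $\epsilon$ and $\eta$, and exchanges $f$ with $u$ and $\beta$ with $\alpha$. Applied to $\mathcal K^{\mathrm{op}}$, the results of this section therefore allow one to prescribe a right adjoint alone, or $\alpha$ in place of $\beta$.

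### 5.2. Homotopical uniqueness

**5.2.1. Definition (spaces of adjunction data).** For a simplicial set $X$, let $\mathcal K^X$ have the objects of $\mathcal K$ and the hom-spaces $\mathcal K(B,A)^X$. As in [RV16], let $\mathrm{icon}(\mathcal C,\mathcal K)$ be the simplicial set whose $n$-simplices are the simplicial functors $\mathcal C\to\mathcal K^{\Delta^n}$. An edge assigns to each 0-arrow of $\mathcal C$ a 1-arrow of $\mathcal K$, called its *component* there. Put
$$\mathrm{cohadj}(\mathcal K)=\mathrm{icon}(\mathrm{Adj},\mathcal K).$$
Let $\mathrm{data}_k(\mathcal K)\subset\mathrm{icon}(\mathcal D_k,\mathcal K)$ consist of the simplices whose vertices are adjunction data and whose edges have invertible components. For $k=1$ this is the *space of left adjoints*, and for $k=2$ the *space of counits*.

**5.2.2. Lemma.**

(i) *Every edge of $\mathrm{cohadj}(\mathcal K)$ has invertible components. Hence restriction defines a map $\mathrm{cohadj}(\mathcal K)\to\mathrm{data}_k(\mathcal K)$.*

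(ii) *Every $n$-simplex $T\colon\mathcal D_k\to\mathcal K^{\Delta^n}$ of $\mathrm{data}_k(\mathcal K)$ is an adjunction datum in $\mathcal K^{\Delta^n}$.*

*Proof.* (i) An edge gives two adjunctions and components $\phi\colon f_0\to f_1$ and $\psi\colon u_0\to u_1$. Its values on $\epsilon$ and $\eta$ give the equations
$$\epsilon_1\cdot(\phi\psi)=\epsilon_0,\qquad(\psi\phi)\cdot\eta_0=\eta_1$$
in the homotopy 2-category. Let $\chi=\epsilon_1f_0\cdot f_1\psi f_0\cdot f_1\eta_0$ be the mate of $\psi$. By interchange,
$$\chi\cdot\phi=\big(\epsilon_1\cdot(\phi\psi)\big)f_0\cdot f_0\eta_0=\mathrm{id},\qquad
\phi\cdot\chi=\epsilon_1f_1\cdot f_1\big((\psi\phi)\cdot\eta_0\big)=\mathrm{id}.$$
Symmetrically, $u_0\epsilon_1\cdot u_0\phi u_1\cdot\eta_0u_1$ is inverse to $\psi$. All other components are horizontal composites of copies of $\phi$ and $\psi$.

(ii) Let $T_0\colon\mathcal D_k\to\mathcal K\to\mathcal K^{\Delta^n}$ be constant at the initial vertex of $T$. It is an adjunction datum. Consider the map $\Delta^1\times\Delta^n\to\Delta^n$ given by $(0,i)\mapsto0$ and $(1,i)\mapsto i$. Restricting $T$ along it gives an edge from $T_0$ to $T$ in $\mathrm{icon}(\mathcal D_k,\mathcal K^{\Delta^n})$. Its components are invertible by 2.1.1(b). So $Tf\cong T_0f$ is a left adjoint. If $k\geq2$, the components $\phi,\psi$ at $f,u$ satisfy $T\epsilon\cdot(\phi\psi)=T_0\epsilon$, so $T\epsilon$ is a counit by 2.2.2. ∎

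**5.2.3. Theorem (homotopical uniqueness).** *For $1\le j\le k$, the restriction maps*
$$\mathrm{cohadj}(\mathcal K)\longrightarrow\mathrm{data}_k(\mathcal K)\longrightarrow\mathrm{data}_j(\mathcal K)$$
*are trivial fibrations of Kan complexes. In particular, the homotopy coherent adjunctions extending a given left adjoint, a given counit, or any other adjunction datum form a contractible Kan complex.*

*Proof.* Consider a lifting problem of $\partial\Delta^n\subset\Delta^n$ against the first map, with $n\geq0$. The given $n$-simplex of $\mathrm{data}_k(\mathcal K)$ fixes the images of $+$ and $-$. So we may assume that $\mathcal K$ has objects $\pm$ and that all functors are the identity on objects. The problem then transposes to
$$\begin{array}{ccc}
\mathcal D_k&\longrightarrow&\mathcal K^{\Delta^n}\\
\big\downarrow&&\big\downarrow\\
\mathrm{Adj}&\longrightarrow&\mathcal K^{\partial\Delta^n}.
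\end{array}$$
The right-hand map is a local isofibration by 2.1.1(a), and the top map is an adjunction datum by 5.2.2(ii). Theorem 5.1.1 supplies a lift. So the first map is a trivial fibration for every $k$.

The space $\mathrm{data}_1(\mathcal K)$ is a disjoint union of components of the maximal Kan complexes in the hom-spaces of $\mathcal K$. It is therefore a Kan complex, and hence so is $\mathrm{cohadj}(\mathcal K)$.

Finally, a section of the first map exhibits $\mathrm{data}_k(\mathcal K)$ as a retract of $\mathrm{cohadj}(\mathcal K)$ over $\mathrm{data}_j(\mathcal K)$. So $\mathrm{data}_k(\mathcal K)$ is a Kan complex and the second map is a trivial fibration. The spaces of extensions are the fibres of the first map, and so are contractible Kan complexes. ∎
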